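\documentclass[aps,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Relaxation of Externally Perturbed Networks with Arbitrary Degrees:
Exact Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two-state nodes that copy their neighbors and a set of
frozen nodes, and solve the dynamics on annealed networks with an
arbitrary degree sequence. For any size $N$ and any strength of the
perturbation, all $2^N$ relaxation rates follow from the polynomial
solutions of one family of second order differential equations. The
known spectrum of the fully connected network is the hypergeometric
case. We then show that on every undirected network each rate lies
within a factor of its annealed value, and that the best factors are
set by two eigenvalues of the normalized Laplacian. The solution is
therefore asymptotically exact, for all modes at once, on random
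networks with given expected degrees much larger than $\ln N$. For
regular networks we also bound the stationary distribution between two
rescaled distributions of the fully connected network.
\end{abstract}

\pacs{89.75.-k,05.50.+q,02.30.Ik}

\maketitle

The degrees of a real network can span several orders of magnitude
\cite{albert}, and one would like to know how this spread affects its
response to the environment. Chinellato {\it et al.} \cite{chin}
studied the response for a copying dynamics in which the environment is
a set of frozen nodes. They diagonalized the evolution matrix of the
fully connected network. For other topologies they proposed a mean field
rescaling that depends only on the average degree, and tested it by
simulation. Here we extend the exact solution to unequal degrees and
replace the mean field step by inequalities.

Our main result is the complete spectrum of the annealed network, in
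which two nodes are linked with a weight proportional to the product of
their degrees. The degrees are arbitrary, and no large $N$ limit or
closure is used. The spectrum is given by Eq.~(\ref{rates}) and the
transition probabilities by Eq.~(\ref{prop}). The slowest modes keep the
form found in \cite{chin}, with an effective perturbation and an error
that we bound. Our second result, Eq.~(\ref{compare}), transfers the
whole spectrum to fixed networks with a controlled relative error. This
includes the slow modes, whose rates can vanish as $N$ grows.

The network has $N$ free nodes with states $\eta_i\in\{0,1\}$, symmetric
weights $A_{ij}\geq0$, and degrees $k_i=\sum_jA_{ij}>0$ with average
$k_{av}$. Loops are allowed. Every free node is also linked to $N_0$
nodes frozen at 0 and $N_1$ nodes frozen at 1. These two numbers can be
any non-negative reals, and we write $s=N_0+N_1$. In one step a free node
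$i$ is drawn uniformly. It does nothing with probability $p<1$. Otherwise
it copies a neighbor chosen according to the weights, and so takes the
state 1 with probability
\begin{displaymath}
h_i(\eta)=\frac{N_1+\sum_jA_{ij}\eta_j}{k_i+s}.
\end{displaymath}
The annealed network with the same degrees has
$A^{an}_{ij}=k_ik_j/(Nk_{av})$.

This process is a noisy voter model \cite{gran}, and in genetics a Moran
model with mutation. Its spectrum is known on the fully connected network
\cite{karlin,chin} and on the ring \cite{ring}. For heterogeneous
networks, Pickering and Lim \cite{pick} treated the unperturbed spectral
problem with a martingale approximation. Carro {\it et al.} \cite{carro}
obtained the stationary variance and the autocorrelation on the annealed
network, which involve the first two moments only. Pair approximations
\cite{peralta} and large $N$ limit theorems for a weighted density
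\cite{chen,pymar} are also available. We know of no earlier exact
spectrum for a general degree sequence.

We reach the solution by identifying the annealed dynamics with the
separable pairing Hamiltonian of nuclear physics. The Bethe ansatz for
that Hamiltonian is due to Pan {\it et al.} \cite{pan} and Balantekin
{\it et al.} \cite{bal}, and rests on Gaudin's commuting operators
\cite{gaudin,ibanez}. The use of differential equations to describe Gaudin
spectra is also well established, and completeness theorems are known for
rational Gaudin models \cite{complete}. We need all the modes at the
specific couplings fixed by the degrees, where Bethe roots may collide,
so we give a direct proof of completeness. It adapts the linear system
that Belliard and Slavnov \cite{belliard} used to explain determinant
formulas for scalar products.

One step of the dynamics acts on a function $f(\eta)$ by
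\begin{displaymath}
{\bf U}={\bf 1}+\kappa{\bf G},\qquad \kappa=\frac{1-p}{N},\qquad
{\bf G}f=\sum_i(h_i-\eta_i)\left(f|_{\eta_i=1}-f|_{\eta_i=0}\right).
\end{displaymath}
For each set $I$ of free nodes let
$e_I=\prod_{i\in I}\sqrt{k_i+s}\;\eta_i$, and call $r=|I|$ its {\it order}.
These $2^N$ functions are a basis, and we use the dot product that makes
them orthonormal. Let $\sigma_i^+$ add $i$ to $I$ and $\sigma_i^-$ remove
it, each giving zero when this is impossible. Applying ${\bf G}$ to $e_I$
and using $\eta_j^2=\eta_j$ gives ${\bf G}=-{\bf H}+{\bf K}$, where
\begin{equation}
{\bf H}=\sum_{i,j}(\delta_{ij}-J_{ij})\,\sigma_j^+\sigma_i^-,\qquad
J_{ij}=\frac{A_{ij}}{\sqrt{(k_i+s)(k_j+s)}},\qquad
{\bf K}e_I=\sum_{i\in I}
\frac{N_1+\sum_{j\in I\setminus i}A_{ij}}{\sqrt{k_i+s}}\,e_{I\setminus i}.
\label{split}
\end{equation}
This is the usual duality with coalescing random walks \cite{gran}, in a
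symmetric form. The matrix ${\bf H}$ is symmetric and preserves the order,
while ${\bf K}$ lowers it by one. Thus ${\bf U}$ is block triangular. Its
eigenvalues, with their algebraic multiplicities, are $\lambda=1-\kappa\mu$,
where the {\it rates} $\mu$ are the eigenvalues of ${\bf H}$.

For the annealed network $J_{ij}=\sqrt{z_iz_j}$, and at order $r$
\begin{equation}
{\bf H}=r-B^+B^-,\qquad B^\pm=\sum_i\sqrt{z_i}\,\sigma_i^\pm,\qquad
z_i=\frac{k_i^2}{Nk_{av}(k_i+s)}.
\label{pairing}
\end{equation}
Group the nodes into classes $c=1,\dots,C$ with distinct values $z_c$. Let
class $c$ have $M_c$ nodes, and put $S_c^\pm=\sum_{i\in c}\sigma_i^\pm$. By
addition of spins, the space of functions splits into orthogonal {\it
blocks}. Each block is generated by a unit vector $\Omega$ with
$S_c^-\Omega=0$ for all $c$, and $\Omega$ has some order $d_c\leq M_c/2$ in
each class. The number of blocks with given $d_c$ is
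$\prod_c[\binom{M_c}{d_c}-\binom{M_c}{d_c-1}]$. We set
\begin{displaymath}
\ell_c=M_c-2d_c,\qquad \ell=\sum_c\ell_c,\qquad d=\sum_cd_c.
\end{displaymath}
A block has the orthogonal basis $\prod_c(S_c^+)^{n_c}\Omega$ with
$0\leq n_c\leq\ell_c$, and squared norms
$\prod_cn_c!\,\ell_c!/(\ell_c-n_c)!$. We call $n=\sum_cn_c$ the {\it
level}, so that the order is $n+d$. If $\hat n_c$ is the operator with
eigenvalue $n_c$, then $[S_c^-,S_c^+]=\ell_c-2\hat n_c$. The block with
$\Omega=1$ contains every function of $m=\sum_i\eta_i$.

It costs nothing extra to diagonalize the family
\begin{displaymath}
R_\theta=B^+B^--\theta\sum_cz_c\hat n_c,\qquad\theta>0.
\end{displaymath}
Fix a block and a level $n$, write $\xi_c=1/z_c$, and consider the equation
\begin{equation}
{\cal L}Q\equiv xQ''+D_0(x)Q'-v(x)Q=0,\qquad
D_0(x)=\theta+\sum_c\frac{\ell_cz_cx}{1-z_cx},\qquad
v(x)=\sum_c\frac{v_c}{1-z_cx}.
\label{ode}
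\end{equation}
We call $v$ {\it admissible} if three conditions hold:

(a) $\sum_cv_c/z_c=n(\ell+1-\theta-n)$.

(b) Equation (\ref{ode}) has a nonzero polynomial solution $Q$ of degree
at most $n$.

(c) $\det T_c=0$ for every $c$. Here $T_c$ is the matrix whose entry
$(q,b)$, for $0\leq q,b\leq\ell_c$, is the coefficient of
$(x-\xi_c)^{q-1}$ in the Laurent series of ${\cal L}(x-\xi_c)^b$.

Near the origin ${\cal L}x^b=b(b-1+\theta)x^{b-1}+O(x^b)$. The functions
${\cal L}x,\dots,{\cal L}x^n$ are therefore linearly independent, and $Q$
is unique once we set $Q(0)=1$. Near $\xi_c$,
\begin{displaymath}
{\cal L}(x-\xi_c)^b=\xi_c\,b(b-1-\ell_c)(x-\xi_c)^{b-2}
+O\big((x-\xi_c)^{b-1}\big).
\end{displaymath}
So for any polynomial $g$, the first $\ell_c+1$ Laurent coefficients of
${\cal L}g$, starting with the residue, are obtained by applying $T_c$ to
the first $\ell_c+1$ Taylor coefficients of $g$. In particular, (c) follows
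from (b) whenever $Q(\xi_c)\neq0$ or $n\leq\ell_c$.

{\it For any distinct $z_c>0$ and any $\theta>0$, the number of admissible
$v$ equals the dimension of level $n$, and all of them are real. The vectors
\begin{equation}
\psi_v=\sum_{n_1+\dots+n_C=n}
\frac{\det L(n_1,\dots,n_C)}{\prod_{c'<c}(\xi_c-\xi_{c'})^{n_{c'}n_c}}
\prod_c\frac{(\ell_c-n_c)!}{n_c!}\left(\sqrt{z_c}\,S_c^+\right)^{n_c}\Omega,
\qquad 0\leq n_c\leq\ell_c,
\label{vector}
\end{equation}
form an orthogonal basis of that level, and
$R_\theta\psi_v=\theta Q'(0)\psi_v$.}

Column $b$ of the $n\times n$ matrix $L$, for $b=1,\dots,n$, lists the first
$n_1$ Laurent coefficients of ${\cal L}x^b$ at $\xi_1$, then the first $n_2$
at $\xi_2$, and so on. Each list starts with the residue.

To prove this we introduce the generating operators
\begin{displaymath}
E(x)=\sum_c\frac{\sqrt{z_c}\,S_c^+}{1-z_cx},\qquad F(x)=E(x)^T,\qquad
D(x)=\theta+\sum_c\frac{(\ell_c-2\hat n_c)z_cx}{1-z_cx}.
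\end{displaymath}
Operators of the same kind commute, and partial fractions give
\begin{equation}
[F(x),E(y)]=\frac{D(x)-D(y)}{x-y},\qquad
[D(x),E(y)]=-2x\,\frac{E(x)-E(y)}{x-y}.
\label{algebra}
\end{equation}
Define
\begin{displaymath}
V(x)=E(x)F(x)+\frac{D(D-2)-D_0(D_0-2)}{4x}+\frac{D'-D_0'}{2}.
\end{displaymath}
This operator is symmetric, preserves the level and annihilates $\Omega$.
It is regular at the origin, with $V(0)=R_\theta$. Its double pole at
$\xi_c$ cancels because $S_c^+S_c^-=\hat n_c(\ell_c-\hat n_c+1)$. At
infinity $D\to\theta-\ell+2n$, so $xV(x)\to n(n-1+\theta-\ell)$. Hence the
eigenvalue of any common eigenvector of the $V(x)$ is a function $v(x)$ of
the form (\ref{ode}) that obeys (a).

From (\ref{algebra}), its transpose, and the limit $[D(x),E(x)]=-2xE'(x)$,
we find
\begin{equation}
[V(x),E(y)]=\frac{E(y)D(x)-E(x)D(y)}{x-y},\qquad
[V(x),D(y)]=\frac{2yX}{x-y},
\label{comm}
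\end{equation}
where $X=E(x)F(y)-E(y)F(x)$. Let also $Y=E(x)D(y)F(y)-E(y)D(y)F(x)$. The
commutators of $V(x)$ with $E(y)F(y)$, with $D(y)^2/4y$ and with
$D'(y)/2-D(y)/2y$ are then, respectively,
\begin{displaymath}
-\frac{Y}{x-y},\qquad \frac{Y}{x-y}-y\,\partial_y\frac{X}{x-y},\qquad
y\,\partial_y\frac{X}{x-y}.
\end{displaymath}
They add to zero, so $[V(x),V(y)]=0$. Each level thus has a real orthogonal
basis of common eigenvectors.

Now take distinct points $x_0,\dots,x_n$, away from the poles, and let
$\Psi_a=\prod_{b\neq a}E(x_b)\,\Omega$. A second commutation gives
\begin{displaymath}
[[V(x),E(y)],E(w)]=\frac{2xE(y)E(w)}{(x-y)(x-w)}
+\frac{2yE(x)E(w)}{(y-x)(y-w)}+\frac{2wE(x)E(y)}{(w-x)(w-y)},
\end{displaymath}
and a third gives zero. Put $\omega(x)=\prod_{b=0}^n(x-x_b)$ and
$g_a(x)=\omega(x)/(x-x_a)$. We move $V(x_0)$ through the factors of $\Psi_0$
and collect the single and double commutators. The coefficient of $\Psi_a$
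is $(xg_0''+D_0g_0')/\omega'$ evaluated at $x_a$. Since $g_0(x_a)=0$ for
$a\geq1$ and $g_0(x_0)=\omega'(x_0)$, for any $v$ we have
\begin{equation}
[V(x_0)-v(x_0)]\,\Psi_0=\sum_{a=0}^n
\frac{({\cal L}g_0)(x_a)}{\omega'(x_a)}\,\Psi_a .
\label{offshell}
\end{equation}

To a vector $\psi$ of level $n$ we attach the antisymmetric function
\begin{displaymath}
\Phi(x_1,\dots,x_n)=\Delta\;\psi\cdot E(x_1)\cdots E(x_n)\Omega,\qquad
\Delta=\prod_{1\leq a<b\leq n}(x_b-x_a).
\end{displaymath}
The vectors $E(x_1)\cdots E(x_n)\Omega$ span the level, so $\Phi$ determines
$\psi$. Take the dot product of (\ref{offshell}) with $\psi$ and multiply by
the Vandermonde product of $x_0,\dots,x_n$. Up to a sign, the right side
becomes the exterior product
\begin{displaymath}
({\cal L}g\wedge\Phi)(x_0,\dots,x_n)=\sum_{a=0}^n(-1)^a({\cal L}g)(x_a)\,
\Phi(x_0,\dots,x_{a-1},x_{a+1},\dots,x_n)
\end{displaymath}
with $g=g_0$. If $V(x)\psi=v(x)\psi$ for all $x$, this vanishes. By
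relabeling the points it vanishes for each $g_a$, and the $g_a$ span the
space ${\cal P}_n$ of polynomials of degree at most $n$. The converse is
immediate from (\ref{offshell}). Therefore
\begin{equation}
V(x)\psi=v(x)\psi\ \mbox{ for all }x
\quad\Longleftrightarrow\quad
{\cal L}g\wedge\Phi=0\ \mbox{ for all }g\in{\cal P}_n .
\label{wedge}
\end{equation}

Suppose first that $\psi\neq0$ is a common eigenvector. If independent
functions $f_1,\dots,f_q$ satisfy $f_b\wedge\Phi=0$, then $\Phi$ is divisible
by $f_1\wedge\dots\wedge f_q$, as one sees by completing them to a basis. So
$q\leq n$. Because ${\cal P}_n$ has dimension $n+1$, the operator ${\cal L}$
has a null vector in it, which is condition (b). Because
${\cal L}x,\dots,{\cal L}x^n$ are independent,
\begin{equation}
\Phi\;\propto\;\det\left[({\cal L}x^b)(x_a)\right]_{a,b=1}^n .
\label{slater}
\end{equation}
Thus $v$ determines $\psi$ up to a factor.

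Condition (c) remains to be checked when $n>\ell_c$. If $T_c$ were
invertible, the first $\ell_c+1$ Laurent coefficients at $\xi_c$ would be
independent linear forms on the $n$-dimensional space ${\cal L}{\cal P}_n$.
We could complete them to a basis of forms by evaluations at $n-\ell_c-1$
regular points. Place the last variables at these points and let
$x_1,\dots,x_{\ell_c+1}\to\xi_c$. By (\ref{slater}), the function
$\prod_{a\leq\ell_c+1}(1-z_cx_a)\,\Phi/\Delta$ would have a nonzero limit.
But the definition of $\Phi$ shows that this limit contains the factor
$(S_c^+)^{\ell_c+1}$, which is zero on the block. Hence $v$ is admissible.

Suppose next that $v$ is admissible, possibly complex, and let $\Phi$ be the
nonzero determinant in (\ref{slater}). By (a), each ${\cal L}x^b$ with
$b\leq n$ is $O(x^{n-2})$ at infinity. So $\Phi/\Delta$ is a symmetric
rational function which, in each variable, vanishes at infinity and has at
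most simple poles at the $\xi_c$. It can be written as
\begin{displaymath}
\frac{\Phi}{\Delta}=\sum_{c_1,\dots,c_n}
\frac{\varphi(n_1,\dots,n_C)}{\prod_a(1-z_{c_a}x_a)},\qquad
\varphi=\frac{(-1)^n\prod_cz_c^{n_c}\,\det L(n_1,\dots,n_C)}
{\prod_{c'<c}(\xi_c-\xi_{c'})^{n_{c'}n_c}},
\end{displaymath}
where $n_c$ counts the indices equal to $c$. The value of $\varphi$ is the
confluent limit of the determinant as $n_c$ variables tend to each $\xi_c$.
By (c), the rows of $L$ are dependent if some $n_c>\ell_c$, and then
$\varphi=0$. Hence $\Phi$ is attached to the nonzero vector $\psi$ defined by
$\psi\cdot\prod_c(\sqrt{z_c}S_c^+)^{n_c}\Omega=\varphi$. Dividing by the
squared norms gives (\ref{vector}) up to a constant.

By (b), the functions ${\cal L}x^b$ with $1\leq b\leq n$ span
${\cal L}{\cal P}_n$. So (\ref{wedge}) shows that $\psi$ is a common
eigenvector with eigenvalue $v$, and $v$ is real because $V$ is symmetric.
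Finally, Eq.~(\ref{ode}) at $x=0$ reads $v(0)=\theta Q'(0)$. This proves the
statement.

We return to the annealed network. On each block
$B^-B^+=R_2+\sum_c\ell_cz_c$, so we take $\theta=2$. The vectors $\psi_v$ of
all blocks and levels then diagonalize $B^-B^+$, with eigenvalues
${\cal E}=\sum_c\ell_cz_c+2Q'(0)\geq0$. {\it Each of these $2^N$ vectors gives
one mode of ${\bf H}$, and the modes form an orthogonal basis.} There are two
cases.

(i) If ${\cal E}>0$, the mode is $B^+\psi_v$. It has order $r=n+d+1$ and rate
\begin{equation}
\mu=r-\sum_c\ell_cz_c-2Q'(0).
\label{rates}
\end{equation}
These modes are an orthogonal basis of the range of $B^+$.

(ii) If ${\cal E}=0$, the mode is obtained from $\psi_v$ by replacing every
set $I$ by its complement. It has order $r=N-n-d$ and rate $\mu=r$. The
replacement exchanges $B^+$ and $B^-$, so these modes are an orthogonal basis
of the kernel of $B^-$. That kernel is the orthogonal complement of the range
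of $B^+$.

When $Q=\prod_{a=1}^n(1-y_ax)$ with distinct $y_a$, different from $0$ and
from the $z_c$, admissibility says only that $(xQ''+D_0Q')/Q$ has no pole at
any $1/y_a$. This gives the Bethe equations of \cite{pan,bal},
\begin{displaymath}
\sum_c\frac{\ell_cz_c}{z_c-y_a}+\sum_{b\neq a}\frac{2y_b}{y_a-y_b}=2,
\qquad \mu=r-\sum_c\ell_cz_c+2\sum_ay_a .
\end{displaymath}
For example, let $Z_q=\sum_iz_i^q$ and take $\Omega=1$. Level 0 gives
$\mu=1-Z_1$. Level 1 gives $\mu=2-Z_1+2y$, where $y$ runs over the $C$ real
roots of $\sum_iz_i/(z_i-y)=2$.

Networks without loops, with $A_{ij}=w_iw_j$ for $i\neq j$ and $w_i>0$, are
solved by $\theta=1$. Here $z_i=w_i^2/(k_i+s)$ and
${\bf H}=r+\sum_cd_cz_c-R_1$. The modes are the $\psi_v$ themselves, with
$r=n+d$ and $\mu=r+\sum_cd_cz_c-Q'(0)$. For the fully connected network there
is one class, with $z=1/(N-1+s)$. In the block $\Omega=1$ we get
$Q={}_2F_1(-r,r-N;1;zx)$ and
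\begin{displaymath}
\mu=\frac{r(r-1+s)}{N-1+s},
\end{displaymath}
which is the spectrum of \cite{chin}.

The transition probabilities now follow from (\ref{split}). Let $f_\alpha$ be
the normalized modes, $\lambda_\alpha=1-\kappa\mu_\alpha$, and
$K_{\beta\alpha}=f_\beta\cdot{\bf K}f_\alpha$. Let $\chi$ be the indicator
function of the configuration $\eta'$. Expanding
$({\bf 1}-\kappa{\bf H}+\kappa{\bf K})^t\chi$ in powers of ${\bf K}$ gives
\begin{equation}
P(\eta',t;\eta,0)=\sum_{q=0}^{\min(t,N)}\kappa^q\sum_{\alpha_0,\dots,\alpha_q}
(\chi\cdot f_{\alpha_0})\,K_{\alpha_1\alpha_0}\cdots K_{\alpha_q\alpha_{q-1}}\,
{\cal S}_{t-q}(\lambda_{\alpha_0},\dots,\lambda_{\alpha_q})\,f_{\alpha_q}(\eta),
\label{prop}
\end{equation}
where ${\cal S}_{t-q}$ is the sum of all monomials of degree $t-q$ in its
arguments. The formula remains valid when rates of different orders coincide.
For $s>0$ the chain has a unique stationary state and only the constant mode
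has $\mu=0$. The stationary averages are then fixed, order by order, by
$\langle f_\alpha\rangle=\mu_\alpha^{-1}\sum_\beta K_{\beta\alpha}\langle
f_\beta\rangle$. They give the distribution of $m$ through
$\rho(m)=\sum_I(-1)^{|I|-m}\binom{|I|}{m}\langle\prod_{i\in I}\eta_i\rangle$.

At long times what matters is the smallest rate $\mu_r$ of each order $r\geq1$.
{\it For every annealed network,
\begin{equation}
\frac{r(r-1)Z_2}{Z_1+2(r-1)z_{max}}\;\leq\;\mu_r-r(1-Z_1)\;\leq\;
\frac{r(r-1)Z_2}{Z_1}.
\label{slow}
\end{equation}}
To see this, take $\beta\geq0$, $u_i=1+\beta z_i$ and $\zeta=\sum_iz_i/u_i$.
Apply $B^+B^-$ to the positive vector with components
$g_I=\prod_{i\in I}\sqrt{z_i}/u_i$, $|I|=r$:
\begin{displaymath}
\frac{(B^+B^-g)_I}{g_I}=\sum_{i\in I}u_i\Big(\zeta-\sum_{j\in I\setminus i}
\frac{z_j}{u_j}\Big)
=r\zeta+(\beta\zeta-r+1)\sum_{i\in I}z_i
+\sum_{\{i,j\}\subset I}\frac{\beta(z_i-z_j)^2}{u_iu_j}.
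\end{displaymath}
The matrix has non-negative entries, so its largest eigenvalue $r-\mu_r$ lies
between the smallest and the largest of these ratios.

First choose $\beta$ so that $\beta\zeta=r-1$, which is possible because
$\beta\zeta$ increases from $0$ to $N$. All ratios are then at least $r\zeta$.
Moreover
\begin{displaymath}
Z_1-\zeta=(r-1)\frac{\sum_iz_i^2/u_i}{\sum_iz_i/u_i}\leq(r-1)\frac{Z_2}{Z_1}
\end{displaymath}
by Chebyshev's sum inequality, since $1/u_i$ decreases with $z_i$. This is the
upper bound.

Next choose $\beta=(r-1)/[Z_1+(r-1)z_{max}]$. Then
$\beta\zeta\leq\beta Z_1\leq(r-1)/u_{max}$. Each pair term equals
$|z_i-z_j|\,|1/u_i-1/u_j|$ and is at most $(z_i+z_j)(1-1/u_{max})$. So all
ratios are at most $r\zeta$. The lower bound follows from
$Z_1-\zeta\geq\beta Z_2/u_{max}$.

In the thermodynamic limit, with a relative error of at most
$2(r-1)z_{max}/Z_1$, Eq.~(\ref{slow}) reads
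\begin{equation}
\mu_r\simeq\frac{Z_2}{Z_1}\,r(r-1+s_{ef}),\qquad s_{ef}=\frac{Z_1(1-Z_1)}{Z_2}.
\label{eff}
\end{equation}
This is the fully connected spectrum with an effective perturbation. For $s$
much smaller than all degrees, $s_{ef}/s\simeq Nk_{av}/\langle k^2\rangle$,
where $\langle k^2\rangle$ is the mean squared degree. The factor
$(N-1)/k_{av}$ proposed in \cite{chin} is larger by about
$\langle k^2\rangle/k_{av}^2$. This dependence on the second moment was found
in \cite{sood,carro}. Equation (\ref{slow}) establishes it for every order,
with an error bound at finite $N$.

We now turn to a fixed network of any topology. Let $\hat k$ be the diagonal
matrix of degrees, and let $0=\nu_1\leq\nu_2\leq\dots\leq\nu_N\leq2$ be the
eigenvalues of the normalized Laplacian ${\bf 1}-\hat k^{-1/2}A\hat k^{-1/2}$.
List the rates of order $r$ increasingly as $\mu_{r,q}$, and those of the
annealed network with the same degrees as $\mu^{an}_{r,q}$. {\it For every
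network, every $N_0,N_1\geq0$ and all $r$ and $q$,
\begin{equation}
\min(1,\nu_2)\;\mu^{an}_{r,q}\;\leq\;\mu_{r,q}\;\leq\;
\max(1,\nu_N)\;\mu^{an}_{r,q}.
\label{compare}
\end{equation}}
Indeed, the normalized Laplacian of the annealed network is the projector
orthogonal to the null vector $(\sqrt{k_i})$ of the original one. As quadratic
forms, therefore,
\begin{displaymath}
\nu_2(\hat k-A^{an})\leq\hat k-A\leq\nu_N(\hat k-A^{an}).
\end{displaymath}
Add $s$ and multiply on both sides by $(\hat k+s)^{-1/2}$. This places
${\bf 1}-J$ between $\min(1,\nu_2)$ and $\max(1,\nu_N)$ times
${\bf 1}-J^{an}$. By (\ref{split}),
\begin{displaymath}
\psi\cdot{\bf H}\psi={\rm Tr}\,[({\bf 1}-J)\Gamma],\qquad
\Gamma_{ij}=(\sigma_i^-\psi)\cdot(\sigma_j^-\psi).
\end{displaymath}
The Gram matrix $\Gamma$ is positive semidefinite and does not depend on $J$.
So the same inequalities hold between ${\bf H}$ and ${\bf H}^{an}$, and the
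min-max principle gives (\ref{compare}).

At $s=0$ and $r=1$ the rates are $0,\nu_2,\dots,\nu_N$, against
$0,1,\dots,1$ on the annealed network. The largest relative deviation from the
annealed rates, over all modes and all perturbations, is therefore exactly
$\epsilon=\max_{q\geq2}|\nu_q-1|$.

As an application, link each pair $i\leq j$ independently with probability
$w_iw_j/\sum_lw_l\leq1$ \cite{chung}. Theorem 3.1 of \cite{oliveira} gives a
constant $C_0$ with the following property. If $w_{min}\geq C_0\ln N$, then
with probability at least $1-1/N$ the normalized Laplacian differs in norm by
at most $14\sqrt{\ln(4N^2)/w_{min}}$ from that of the weighted graph of link
probabilities. The latter has eigenvalues $0,1,\dots,1$, so the same number
bounds $\epsilon$. For $w_{min}\gg\ln N$, cases (i) and (ii) thus give all the
rates of the random network with a relative error that tends to zero, uniformly
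in the mode and in the perturbation. Scale-free expected degrees are included.

On a connected regular network of degree $k$, the same two eigenvalues control
the stationary distribution. Let $N_0,N_1>0$, and let $\langle\cdot\rangle_f$
be the average over the distribution of \cite{chin} with rescaled parameters,
\begin{displaymath}
\rho_f(m)\propto\frac{\Gamma(m+fN_1)\,\Gamma(N-m+fN_0)}{m!\,(N-m)!}.
\end{displaymath}
{\it For every convex function $\phi(m)$,
\begin{equation}
\langle\phi\rangle_{N/(k\nu_2)}\;\leq\;\langle\phi\rangle\;\leq\;
\langle\phi\rangle_{N/(k\nu_N)}.
\label{convex}
\end{equation}}
For the proof, write $\phi_2(m)=\phi(m+1)-2\phi(m)+\phi(m-1)$ for $0<m<N$, and
$\phi_2=0$ at the ends. Then
\begin{displaymath}
(k+s){\bf G}\phi=b(\eta)\phi_2(m)+N_1(N-m)[\phi(m+1)-\phi(m)]
+N_0m[\phi(m-1)-\phi(m)].
\end{displaymath}
Here $b(\eta)=\sum_{i<j}A_{ij}(\eta_i-\eta_j)^2$ lies between
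$k\nu_2\,m(N-m)/N$ and $k\nu_N\,m(N-m)/N$. Let ${\bf G}_f$ be the right side
with $b$ replaced by $m(N-m)/f$. It generates a birth and death process that
satisfies detailed balance with respect to $\rho_f$.

The second difference of ${\bf G}_f\phi$ at $m$ is a multiple of $\phi_2(m)$
plus
\begin{displaymath}
(N-m-1)\Big(\frac{m+1}{f}+N_1\Big)\phi_2(m+1)
+(m-1)\Big(\frac{N-m+1}{f}+N_0\Big)\phi_2(m-1).
\end{displaymath}
Both coefficients are non-negative, so $e^{t{\bf G}_f}$ preserves convexity.
Hence $g=\int_0^\infty(e^{t{\bf G}_f}\phi-\langle\phi\rangle_f)\,dt$ is convex,
and ${\bf G}_fg=\langle\phi\rangle_f-\phi$. Stationarity, in the form
$\langle{\bf G}g\rangle=0$, now gives
\begin{displaymath}
\langle\phi\rangle-\langle\phi\rangle_f=
\big\langle\,[\,b(\eta)-m(N-m)/f\,]\,g_2(m)\big\rangle ,
\end{displaymath}
and (\ref{convex}) follows from the bounds on $b$. Without loops the mean of
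$\nu_2,\dots,\nu_N$ is $N/(N-1)$. The mean field factor $(N-1)/k$ of
\cite{chin} therefore lies between the two factors in (\ref{convex}), and all
three coincide on the fully connected network.

These results bear on the usual applications of the model. In an electorate
described by an uncorrelated network, the slow modes feel a weak external
influence only through $s_{ef}$. At fixed average degree, hubs reduce
$s_{ef}$, and they can do so by a large factor. In a population where
individuals reproduce at unequal rates, Eq.~(\ref{eff}) says when a single
effective population size describes the slow modes. If one individual carries
a finite share of the total weight, that guarantee is lost, but
Eq.~(\ref{rates}) still applies.

Two limitations remain. For unequal degrees the distribution $\rho(m)$ is
given by a finite recursion, and we have no product formula for it. On
lattices and other networks with small $\nu_2$, Eqs.~(\ref{compare}) and
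(\ref{convex}) hold but their lower bounds are weak, so they do not settle
the accuracy of the mean field approximation there.

\end{document}
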